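\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\title[On White's base exchange conjecture]{On White's base exchange conjecture away from the boundary of the base polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{base exchange, White's conjecture, toric ideal, Dilworth truncation}
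\subjclass[2020]{Primary: 05B35, Secondary: 05E40, 13F65, 52B40}

\begin{document}

\begin{abstract}
White conjectured in 1980 that if two sequences of $k$ bases of a matroid use every element equally often, then one can be turned into the other by repeatedly redistributing the elements of two bases. Equivalently, the toric ideal of a matroid is generated by quadrics. The stronger form, in which single elements are swapped, was recently refuted by Larson, while this form is open.

We prove the conjectured conclusion in every matroid and for every $k$, unless the average of the bases misses the rank of some flat by a positive amount smaller than $1/2$. This threshold depends neither on the matroid nor on its rank. In particular, a counterexample with three or four bases needs a flat on which all the bases together fall short of the rank by exactly one element. The proof is elementary. It uses a Dilworth truncation to set one element free and then moves this element around like the empty square of a sliding puzzle.
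\end{abstract}
\maketitle

\section{Introduction}

An element of a base of a matroid can always be traded for a suitable element of any other base, and the theory of base exchange asks how much more is true. By a theorem of Greene \cite{Gr}, every subset of a base can be exchanged symmetrically with a subset of a second base. Greene and Magnanti \cite{GM} extended this to partitions of a base. Jank\'o and Jo\'o \cite{JJ}, following Aharoni and Pouzet \cite{AP}, showed that these results survive in infinite finitary matroids if the exchanged sets are finite, and that they can fail otherwise. All these theorems say that certain exchanges exist. A central open problem of the area asks if exchanges between two bases are plentiful enough to produce \emph{every} rearrangement of a family of bases. From now on all matroids are finite.

\begin{dfn}
Two sequences $(B_1,\dots,B_k)$ and $(B'_1,\dots,B'_k)$ of bases are \emph{compatible} if every element lies in the same number of entries of both. A \emph{$2$-exchange} replaces a sequence by a compatible one that differs from it in at most two entries. Two sequences are \emph{equivalent} if they are connected by finitely many $2$-exchanges.
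\end{dfn}

\begin{conj}[White \cite{Wh}]\label{conj: White}
In every matroid, compatible sequences of bases are equivalent.
\end{conj}

Consider the homomorphism of polynomial rings that sends a variable $y_B$, for each base $B$, to $\prod_{e\in B}x_e$. Its kernel is the \emph{toric ideal} of the matroid. Conjecture \ref{conj: White} says that this ideal is generated by quadrics. White also conjectured that swaps of single elements suffice, but Larson \cite{Lar} found a binary counterexample of rank $9$ to this stronger statement.

The conjecture is known for several classes. These include graphic matroids \cite{Bl}, matroids of rank $3$ \cite{Ka}, sparse paving and paving matroids \cite{Bo,YY}, strongly base orderable matroids \cite{LM}, and matroids of rank or corank at most $5$ \cite{Er}. For arbitrary matroids, Laso\'n and Micha{\l}ek \cite{LM} proved it when $k$ is large in terms of the matroid, and Laso\'n \cite{Las} when $k$ is large in terms of the rank. These two theorems are the closest predecessors of ours. They work even with swaps of single elements, but they say nothing about short sequences in a matroid of large rank.

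We restrict neither the matroid nor $k$. Our condition concerns the following quantity, which is the same for compatible sequences.

\begin{dfn}
The \emph{slack} of a set $X$ with respect to a sequence $(B_1,\dots,B_k)$ of bases is
\[ \sigma(X):=\sum_{i=1}^{k}\bigl(r(X)-|B_i\cap X|\bigr). \]
\end{dfn}

\begin{thm}\label{thm: main}
Let $\cB$ be a sequence of $k$ bases of a matroid. Suppose that at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item\label{it: flats} no flat $F$ satisfies $0<\sigma(F)<k/2$;
\item\label{it: cycles} no union of circuits $Z$ satisfies $0<\sigma(Z)<k/2$.
\end{enumerate}
Then every sequence compatible with $\cB$ is equivalent to $\cB$.
\end{thm}

Let $x$ be the average of the characteristic vectors of the bases, a point of the base polytope. Condition \ref{it: flats} says that each inequality $x(F)\leq r(F)$ either holds with equality or has room $1/2$ to spare. In all the corresponding multidegrees the toric ideal therefore agrees with the ideal generated by its quadrics. Two special cases are immediate.

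\begin{cor}
Compatible sequences of $k$ bases are equivalent if
\begin{enumerate}[label=(\roman*)]
\item $k\leq 4$ and no flat has slack exactly $1$; or
\item $k$ is even and every element lies in $0$, $k/2$ or $k$ of the bases.
\end{enumerate}
\end{cor}

We derive Theorem \ref{thm: main} from a sharper statement, which also tolerates some sets of small slack. By a \emph{partition} we always mean a sequence of $k$ pairwise disjoint bases covering the ground set, unless stated otherwise. The slack with respect to a partition is $\sigma(X)=k\,r(X)-|X|$.

\begin{thm}\label{thm: sharp}
Let $M$ be a matroid whose ground set is the disjoint union of $k\geq 3$ bases. Suppose that
\begin{equation}\label{eq: star}
\sigma(X_1)+\dots+\sigma(X_n)>\frac{k}{2}\,(n-1) \tag{$*$}
\end{equation}
whenever $n\geq 1$ and $X_1,\dots,X_n$ are pairwise disjoint, nonempty and non-spanning sets. Then any two partitions of $M$ are equivalent.
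\end{thm}

\begin{cor}\label{cor: three}
Let the ground set of $M$ be the disjoint union of three bases, and suppose that every nonempty proper flat has positive slack. If $M$ has two inequivalent partitions, then it has three pairwise disjoint flats of slack $1$.
\end{cor}

We do not prove Conjecture \ref{conj: White} in full. Remark \ref{rem: limit} explains where our method stops.

Some of our ingredients are well known. Passing to partitions by means of parallel copies is due to Blasiak \cite{Bl}. Tight sets and shortest exchange paths belong to the standard theory of matroid union, and were recently applied to White's problem in graphs by Komarath and Rahul \cite{KR}. The connectivity statement behind Proposition \ref{prop: connect} is a special case of a theorem of Hanaka, Iwamasa, Kobayashi, Okada and Saito \cite{HIKOS}; we include a short proof. The new ingredients are Lemma \ref{lem: key} and its combination with the Dilworth truncation.

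Section \ref{sec: notation} fixes notation and recalls the classical facts we need. In Section \ref{sec: key} we find many single-element changes of a base that can be realised by $2$-exchanges. In Section \ref{sec: proofs} we show that these changes connect all partitions, and we prove the results stated above.

\section{Basic definitions and notation}\label{sec: notation}

Let $M$ be a matroid on $E$ with rank function $r$ and closure operator $\cl$. We abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ to $X+e$ and $X-e$, and we put
\[ r(X\mid Z):=r(X\cup Z)-r(Z). \]
By submodularity, $r(X\mid Z)$ cannot increase when $Z$ is enlarged. For a base $B$ and $u\notin B$, the fundamental circuit of $u$ on $B$ is denoted by $C_M(u,B)$, or by $C(u,B)$. Thus $v\in B$ lies in $C(u,B)$ if and only if $u\notin \cl(B-v)$.

The next three results can be found in \cite[Chapters 39, 42 and 48]{Sch}.

\begin{lem}\label{lem: triangular}
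Let $B$ be a base, let $u_1,\dots,u_\ell\notin B$ and let $v_1,\dots,v_\ell\in B$. Suppose that $v_i\in C(u_i,B)$ for all $i$, and that $v_j\notin C(u_i,B)$ whenever $j>i$. Then $(B\setminus\{v_1,\dots,v_\ell\})\cup\{u_1,\dots,u_\ell\}$ is a base.
\end{lem}

We call $S\subseteq E$ a \emph{double base} if it is the disjoint union of two bases.

\begin{thm}[Edmonds \cite{Ed}]\label{thm: Edmonds}
A set $S$ is a double base if and only if $|S|=2r(E)$ and $|X|\leq 2r(X)$ for every $X\subseteq S$.
\end{thm}

A set $L\subseteq E$ is \emph{sparse} if $|X|\leq 2r(X)-1$ for every nonempty $X\subseteq L$.

\begin{thm}[Dilworth truncation]\label{thm: Dilworth}
If $M$ has no loops, then the sparse sets are the independent sets of a matroid $D$ on $E$. The rank of a nonempty set $T$ in $D$ is the minimum of $\sum_{j=1}^{n}(2r(X_j)-1)$ over all ways of splitting $T$ into disjoint nonempty sets $X_1,\dots,X_n$.
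\end{thm}

Let $S$ be a double base. A set $X\subseteq S$ is \emph{tight} if $|X|=2r(X)$. The minimal nonempty tight sets are the \emph{atoms} of $S$. By Theorem \ref{thm: Edmonds}, they are exactly the circuits of $D$ contained in $S$. The set $S$ is tight itself, so it has an atom if $r(E)>0$.

Write $S$ as the disjoint union of bases $P$ and $P'$. The \emph{exchange digraph} of $(P,P')$ has vertex set $S$, and it has an arc from $u\in P$ to every element of $C(u,P')-u$ and from $u\in P'$ to every element of $C(u,P)-u$. A set $X\subseteq S$ is tight if and only if both $X\cap P$ and $X\cap P'$ span $X$, which happens if and only if no arc leaves $X$. Consequently:
\begin{itemize}
\item Unions and intersections of tight sets are tight. Hence distinct atoms are disjoint, and a tight set that meets an atom contains it.
\item For $a\in S$ there is a largest tight set $K(S,a)$ avoiding $a$. It consists of the vertices from which $a$ cannot be reached in the exchange digraph, and it contains every atom that avoids $a$.
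\end{itemize}

\section{Exchanging one element with the help of two bases}\label{sec: key}

Until the end of Subsection \ref{subsec: connect}, $M$ is a matroid of positive rank whose ground set $E$ is the disjoint union of $k\geq 3$ bases. In particular, $M$ has no loops.

A \emph{frame} is a sequence $\cB=(B_1,\dots,B_{k-2})$ of pairwise disjoint bases such that $S:=E\setminus(B_1\cup\dots\cup B_{k-2})$ is a double base. We call $S$ the \emph{rest} of $\cB$. Any two partitions that begin with the same frame differ by a $2$-exchange. We may therefore call two frames \emph{equivalent} if the partitions that begin with them are equivalent.

Let $a\in S$ and $b\in C(a,B_i)-a$. Replacing $B_i$ by $B_i-b+a$ is a \emph{good step} if the result is a frame equivalent to $\cB$. The reverse of a good step is good.

A step can fail to be good for two reasons. The set $S-a+b$ need not be a double base. Even if it is, both bases in $S$ may have to change, so that three bases are involved. The next lemma shows that tight sets avoiding $a$ are responsible for both difficulties.

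\begin{lem}\label{lem: key}
Let $\cB$ be a frame with rest $S$, let $B$ be an entry of $\cB$ and let $a\in S$. Let $G$ be the set of those $b\in C(a,B)-a$ for which replacing $B$ by $B-b+a$ is a good step. Then
\[ a\in\cl\bigl(G\cup K(S,a)\bigr). \]
In particular, if $K(S,a)=\emptyset$, then $G=C(a,B)-a$.
\end{lem}

\begin{proof}
Put $Q:=C(a,B)$, $Q_0:=G+a$, $Q_1:=Q\setminus Q_0$ and $K:=K(S,a)$. Write $S$ as the disjoint union of bases $P$ and $P'$ with $a\in P$. The set $P\setminus K$ consists of the elements of $P$ from which $a$ can be reached in the exchange digraph of $(P,P')$. List them as $w_1=a,w_2,\dots,w_m$ in order of non-decreasing distance to $a$, and let
\[ Z_j:=P\setminus\{w_1,\dots,w_j\}\qquad (0\leq j\leq m). \]
Thus $Z_0=P$ and $Z_m=P\cap K$.

\begin{claim}\label{claim: hyperplane}
For $1\leq j\leq m$ there is a hyperplane $H_j$ that contains $Z_j$, avoids $w_j$, and contains at least one of the sets $Q_0$ and $Q_1$.
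\end{claim}

\begin{proof}
Take a shortest path $w_j=x_0,x_1,\dots,x_{2\ell}=a$ in the exchange digraph. Its vertices of even index lie in $P$ and the others in $P'$. There is no arc from $x_h$ to $x_{h'}$ for $h'>h+1$. By Lemma \ref{lem: triangular}, both
\begin{align*}
P_j&:=(P\setminus\{x_2,x_4,\dots,x_{2\ell}\})\cup\{x_1,x_3,\dots,x_{2\ell-1}\},\\
P'_j&:=(P'\setminus\{x_1,x_3,\dots,x_{2\ell-1}\})\cup\{x_0,x_2,\dots,x_{2\ell-2}\}
\end{align*}
are bases. (For $\ell=0$ they are $P$ and $P'$.) Put $R_j:=P_j-w_j$. Then $S-a$ is the disjoint union of $R_j$ and $P'_j$, and $H_j:=\cl(R_j)$ is a hyperplane avoiding $w_j$. The vertices $x_2,\dots,x_{2\ell}$ are closer to $a$ than $w_j$ is, so they precede it in our list. Hence $Z_j\subseteq R_j\subseteq H_j$.

For $u\in Q\setminus H_j$, the three sets
\[ (B+a)-u,\qquad R_j+u,\qquad P'_j \]
are disjoint bases with union $B\cup S$. Let $\cP_u$ be the partition whose frame is $\cB$ with $B$ replaced by $(B+a)-u$, and whose last two entries are $R_j+u$ and $P'_j$. The frame of $\cP_u$ is equivalent to $\cB$ if and only if $u\in Q_0$. Any two of the partitions $\cP_u$ differ in at most two entries, so they are all equivalent. Therefore $Q\setminus H_j$ cannot meet both $Q_0$ and $Q_1$.
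\end{proof}

We show by induction on $j$ that
\begin{equation}\label{eq: skew}
r(Q\mid Z_j)=r(Q_0\mid Z_j)+r(Q_1\mid Z_j).
\end{equation}
For $j=0$ all three terms vanish. Let $j\geq 1$. By Claim \ref{claim: hyperplane} we can write $\{Q_0,Q_1\}=\{U,U'\}$ with $U\subseteq H_j$. We have $Z_{j-1}=Z_j+w_j$, and $w_j$ is not spanned by $U\cup Z_j$. It follows that $r(U\mid Z_{j-1})=r(U\mid Z_j)$. The induction hypothesis says that $r(U\mid U'\cup Z_{j-1})=r(U\mid Z_{j-1})$. Hence
\[ r(U\mid Z_j)\geq r(U\mid U'\cup Z_j)\geq r(U\mid U'\cup Z_{j-1})=r(U\mid Z_j). \]
So equality holds throughout, which is \eqref{eq: skew}.

Since $Q$ is a circuit, $a$ is spanned by $Q-a=G\cup Q_1$. By \eqref{eq: skew} for $j=m$,
\[ r(Q_0\mid Z_m)+r(Q_1\mid Z_m)=r(G\cup Q_1\mid Z_m)\leq r(G\mid Z_m)+r(Q_1\mid Z_m). \]
Thus $r(G+a\mid Z_m)\leq r(G\mid Z_m)$, that is, $a\in\cl(G\cup Z_m)\subseteq\cl(G\cup K)$. The last assertion holds because no proper subset of $Q-a$ spans $a$.
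\end{proof}

\section{Connecting partitions into bases}\label{sec: proofs}

If the rest of a frame has only one atom and $a$ lies in this atom, then $K(S,a)=\emptyset$. By Lemma \ref{lem: key}, the element $a$ is then free to enter any base of the frame in place of any element of its fundamental circuit. We show that such a free element can always be created, and that it can be used to reach every other frame with this property. In Subsections \ref{subsec: count}--\ref{subsec: connect} we assume \eqref{eq: star}.

\subsection{A moving element cannot be trapped}\label{subsec: count}

This is the only place where \eqref{eq: star} is used.

\begin{lem}\label{lem: count}
Let $\cB=(B_1,\dots,B_{k-2})$ be a frame with rest $S$. Let $K\subseteq S$ be tight, let $T\subseteq E\setminus K$ and let $a\in S\cap T$. Suppose that
\begin{enumerate}
\item\label{it: span} $T\subseteq\cl\bigl(K\cup(B_i\cap T)\bigr)$ for every $i\leq k-2$;
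\item\label{it: rigid} $(S\cap T)-a$ is a maximal sparse subset of $T$.
\end{enumerate}
Then $K=\emptyset$ and $T=E$.
\end{lem}

\begin{proof}
Put $\rho:=r(T\mid K)$. By (\ref{it: span}) we have $|B_i\cap T|\geq\rho$ for every $i$. Theorem \ref{thm: Edmonds} gives $|S\cap T|+|K|\leq 2r(T\cup K)$, and $|K|=2r(K)$, so $|S\cap T|\leq 2\rho$. Therefore
\[ |T|\geq|S\cap T|+(k-2)\rho\geq\frac{k}{2}\,|S\cap T|. \]
By (\ref{it: rigid}) and Theorem \ref{thm: Dilworth}, we can split $T$ into disjoint nonempty sets $X_1,\dots,X_n$ with
\begin{equation}\label{eq: split}
|S\cap T|-1=\sum_{j=1}^{n}\bigl(2r(X_j)-1\bigr).
\end{equation}
Combining the last two displays, we obtain
\[ \sum_{j=1}^{n}\sigma(X_j)=k\sum_{j=1}^{n}r(X_j)-|T|\leq\frac{k}{2}\Bigl(2\sum_{j=1}^{n}r(X_j)-|S\cap T|\Bigr)=\frac{k}{2}\,(n-1). \]
By \eqref{eq: star}, some $X_j$ is spanning. All summands in \eqref{eq: split} are positive, so $|S\cap T|\geq 2r(E)=|S|$. Hence $S\subseteq T$ and $K=\emptyset$. Now (\ref{it: span}) says that $B_i\cap T$ is spanning, and so $B_i\subseteq T$ for every $i$.
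\end{proof}

\subsection{Setting an element free}

\begin{prop}\label{prop: one atom}
Every frame can be transformed by good steps into a frame whose rest has only one atom.
\end{prop}

\begin{proof}
Consider the pairs $(\cB,a)$ in which $\cB$ can be reached from the given frame by good steps and $a$ lies in an atom of the rest $S$ of $\cB$. We call $a$ the \emph{marked} element of the pair. Choose a pair for which the number $t$ of atoms of $S$ is as small as possible and, subject to this, the set $K:=K(S,a)$ is as large as possible. We call any pair with this number of atoms and this set $K$ \emph{extremal}. We allow two kinds of moves:
\begin{enumerate}[label=(\Roman*)]
\item\label{it: move1} keep the frame and mark another element of the atom containing $a$;
\item\label{it: move2} make a good step that replaces some $B_i$ by $B_i-b+a$, and mark $b$.
\end{enumerate}

\begin{claim}
A move applied to an extremal pair yields an extremal pair, and it can be undone by a move.
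\end{claim}

\begin{proof}
A tight set avoids $a$ if and only if it avoids the whole atom containing $a$. This settles moves of type \ref{it: move1}.

After a move of type \ref{it: move2}, the rest is $S':=S-a+b$. The atoms of $S'$ that avoid $b$ are the circuits of $D$ in $S'-b=S-a$, and there are $t-1$ of them. By the minimality of $t$, the element $b$ lies in an atom of $S'$. Atoms are disjoint, so $S'$ has exactly $t$ atoms. The set $K$ is a tight subset of $S'$ avoiding $b$, thus $K\subseteq K(S',b)$. By the maximality of $K$, equality holds. The reverse step is good, and it marks $a$ again.
\end{proof}

Let $\cX$ be the set of pairs that can be reached from the chosen one by moves. Let $T$ be the set of elements that are marked in some member of $\cX$. All members of $\cX$ are extremal, so $T\cap K=\emptyset$. We check the two conditions of Lemma \ref{lem: count}.

Fix $i\leq k-2$. To $(\cB,a)\in\cX$ assign the flat $\cl(K\cup(B_i\cap T))$. Apply Lemma \ref{lem: key} with $B=B_i$. Every element of the set $G$ there can be marked by one move, so $G\subseteq B_i\cap T$. Hence the flat assigned to a pair contains its marked element. A move either leaves $B_i\cap T$ unchanged or replaces one of its elements by the previously marked element. So a move cannot enlarge the flat. Moves can be undone, and therefore the flat is the same for all members of $\cX$. It contains all their marked elements, which proves (\ref{it: span}).

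Next, to $(\cB,a)\in\cX$ assign the set $L:=(S\cap T)-a$. Every atom of $S$ contains $a$ or lies in $K$, so $L$ contains no atom and is sparse. By moves of type \ref{it: move1}, the atom containing $a$ is a subset of $T$. It is a circuit of $D$, so $L$ spans $a$ in $D$. Thus $L$ and $S\cap T$ have the same closure in $D$. A move of type \ref{it: move1} does not change $S\cap T$, and a move of type \ref{it: move2} does not change $L$. Hence this closure is the same for all members of $\cX$, and it contains $T$. This proves (\ref{it: rigid}).

Lemma \ref{lem: count} gives $K=\emptyset$. Since $K$ contains all atoms but one, $t=1$.
\end{proof}

\subsection{Moving the free element around}\label{subsec: connect}

\begin{prop}\label{prop: connect}
Any two frames whose rests have only one atom are connected by good steps.
\end{prop}

\begin{proof}
Let $M_i:=M$ for $i\leq k-2$, and let $M_{k-1}:=D$. A \emph{position} is a sequence $\cP=(B_1,\dots,B_{k-1})$ of pairwise disjoint sets in which $B_1,\dots,B_{k-2}$ are bases of $M$ and $B_{k-1}$ is a sparse set of size $2r(E)-1$. No sparse set is larger, so $B_i$ is a base of $M_i$ for every $i$. Exactly one element $a$ of $E$ is not covered by $\cP$. We call it the \emph{free} element.

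By Theorem \ref{thm: Edmonds}, $S:=B_{k-1}+a$ is a double base, so $(B_1,\dots,B_{k-2})$ is a frame. The only atom of $S$ is $C_D(a,B_{k-1})$, and hence $K(S,a)=\emptyset$. Conversely, if the rest of a frame has only one atom, then deleting an element of this atom from the rest gives a position.

A \emph{pivot} at $b\in C_{M_i}(a,B_i)-a$ replaces $B_i$ by $B_i-b+a$. The result is a position with free element $b$, and the pivot can be undone by a pivot at $a$. For $i=k-1$ the frame does not change. For $i\leq k-2$ it changes by a good step, by Lemma \ref{lem: key}. So it is enough to connect any two positions by pivots.

The \emph{digraph} of a position has vertex set $E$. For every $i$ and every $u\notin B_i$, it has an arc from $u$ to each element of $C_{M_i}(u,B_i)-u$. Let $T$ be the set of vertices reachable from the free element. Then $B_i\cap T$ spans $T$ in $M_i$ for every $i$, so Lemma \ref{lem: count} applies with $K=\emptyset$. We conclude that every vertex is reachable from the free element.

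Suppose for a contradiction that some positions $\cP=(B_i)_{i<k}$ and $\cP'=(B'_i)_{i<k}$ are not connected by pivots. Call such a pair \emph{critical} if the set
\[ \Delta:=\bigcup_{i<k}(B_i\setminus B'_i) \]
has the smallest possible size. Note that $\Delta\neq\emptyset$.

\begin{claim}\label{claim: same free}
The two positions of a critical pair have the same free element.
\end{claim}

\begin{proof}
Otherwise the free element $a$ of $\cP$ lies in some $B'_i$. The circuit $C_{M_i}(a,B_i)$ is not contained in $B'_i$, so it has an element $b\in B_i\setminus B'_i$. A pivot at $b$ in $\cP$ makes $\Delta$ smaller.
\end{proof}

Choose a critical pair, with free element $a$, and a path $a=x_0,x_1,\dots,x_\ell$ in the digraph of $\cP$ with $x_\ell\in\Delta$, in such a way that $\ell$ is as small as possible. We have $\ell\geq1$, since $a\notin\Delta$. Let $x_1\in B_i$, and put $Q:=C_{M_i}(a,B_i)$.

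If some $b\in Q$ lies in $\Delta$, then a pivot at $b$ in $\cP$ turns $\Delta$ into $\Delta-b+a$. We get a critical pair with different free elements, contrary to Claim \ref{claim: same free}. Hence $Q-a\subseteq B_i\cap B'_i$. It follows that $\ell\geq 2$ and that $Q=C_{M_i}(a,B'_i)$. Pivot at $x_1$ in both positions. This gives a critical pair with the same set $\Delta$ and with free element $x_1$.

We check that for $1\leq h<\ell$ there is still an arc from $x_h$ to $x_{h+1}$. If $x_{h+1}\notin B_i$, then the base containing $x_{h+1}$ has not changed. Suppose that $x_{h+1}\in B_i$. By the minimality of $\ell$ we have $x_{h+1}\notin Q$. Therefore $B_i-x_{h+1}$ and $(B_i-x_1+a)-x_{h+1}$ span the same flat of $M_i$. This flat avoids $x_h$, so the arc is still present. Now the path $x_1,\dots,x_\ell$ contradicts the minimality of $\ell$.
\end{proof}

\subsection{Proofs of the main results}

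\begin{proof}[Proof of Theorem \ref{thm: sharp}]
We may assume that $M$ has positive rank. By Propositions \ref{prop: one atom} and \ref{prop: connect}, any two frames are connected by good steps. So all frames are equivalent, and hence so are all partitions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: three}]
Every nonempty non-spanning set $X$ satisfies $\sigma(X)\geq\sigma(\cl(X))\geq1$, and the first inequality is strict unless $X$ is a flat. Suppose that there are no three pairwise disjoint flats of slack $1$. Then the left-hand side of \eqref{eq: star} is positive for $n=1$. For $n\geq2$ it is at least $2n-2>\frac32(n-1)$. Thus Theorem \ref{thm: sharp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We may assume that $k\geq3$. Suppose first that \ref{it: flats} holds.

Replace each element by as many parallel copies as there are entries of $\cB$ containing it, and delete the elements that lie in no entry. Every sequence compatible with $\cB$ lifts to a partition of the new matroid, and $2$-exchanges between partitions project to $2$-exchanges in the original matroid. Each flat of the new matroid is the set of all copies of the elements of some old flat of the same rank, and the two flats have the same slack. It is therefore enough to prove the following: if the ground set of $M$ is the disjoint union of $k$ bases and \ref{it: flats} holds, then all partitions of $M$ are equivalent.

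We use induction on the rank. Suppose that some nonempty proper flat $F$ has slack $0$. Then every entry of every partition meets $F$ in a base of $F$. So a partition of $M$ is the same as a pair consisting of a partition of $M\upharpoonright F$ and a partition of $M/F$. A $2$-exchange in either minor is a $2$-exchange in $M$. The flats of $M\upharpoonright F$ are flats of $M$ with the same slack. A flat $F'$ of $M/F$ has the same slack as the flat $F\cup F'$ of $M$. Hence both minors satisfy \ref{it: flats}, and we are done by induction.

If there is no such $F$, then every nonempty non-spanning set $X$ satisfies $\sigma(X)\geq\sigma(\cl(X))\geq k/2$. This implies \eqref{eq: star}, and Theorem \ref{thm: sharp} finishes the proof in case \ref{it: flats}.

Suppose now that \ref{it: cycles} holds. The complements of the entries of $\cB$ form a sequence of bases of the dual matroid, and complementation preserves compatibility and $2$-exchanges. For every base $B$ and every set $X$, the dual rank function $r^*$ satisfies
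\[ r^*(X)-|X\setminus B|=r(E\setminus X)-|B\setminus X|. \]
So the slack of $X$ in the dual equals $\sigma(E\setminus X)$. The flats of the dual are the complements of the unions of circuits. Thus \ref{it: flats} holds for the complementary sequence, and the first case applies.
\end{proof}

Herzog and Hibi \cite{HH} extended White's problem to discrete polymatroids, and our theorem carries over. Let $f$ be the rank function of a discrete polymatroid on $V$. Two sequences of bases are compatible if they have the same sum $w$. The slack of $A\subseteq V$ with respect to a sequence of $k$ bases with sum $w$ is $\sigma(A):=kf(A)-w(A)$. A flat is a set $A$ with $f(A+v)>f(A)$ for all $v\notin A$.

\begin{cor}
In a discrete polymatroid, compatible sequences of $k$ bases are equivalent if no flat $A$ satisfies $0<\sigma(A)<k/2$.
\end{cor}

\begin{proof}
We may assume that $k\geq 3$. Replace each $v\in V$ by $w(v)$ copies, and let $E_A$ be the set of copies of the elements of $A$. Call a set $X$ of copies independent if $|X\cap E_A|\leq f(A)$ for all $A\subseteq V$. This is the matroid induced by $f$. Its rank function is $r(X)=\min_A\bigl(f(A)+|X\setminus E_A|\bigr)$, and its partitions project onto the sequences of $k$ bases with sum $w$. For a flat $F$ of this matroid, the minimum is attained at a flat $A$ of the polymatroid, and then $E_A\subseteq F$. So the slack of $F$ is $\sigma(A)+(k-1)|F\setminus E_A|$, which is $0$ or at least $k/2$. Now apply Theorem \ref{thm: main}.
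\end{proof}

\begin{rem}
Laso\'n \cite[Section 2]{Las} considered the graph on the bases that occur in some partition, in which two bases are adjacent if they differ in one element. He conjectured that this graph is connected, which fails for $k=2$ by Larson's example. A good step changes the first entry of a frame in at most one element. Our proof therefore shows that this graph is connected under the assumptions of Theorem \ref{thm: sharp}.
\end{rem}

\begin{rem}\label{rem: limit}
Proposition \ref{prop: one atom} is false without an assumption such as \eqref{eq: star}. Double every element of the uniform matroid of rank $4$ on six elements, and let $k=3$. Every base misses two parallel pairs, and both are atoms of the rest. The corresponding sequences in the uniform matroid are still covered by Theorem \ref{thm: main}\ref{it: cycles}. However, a sequence can have both flats and unions of circuits of small positive slack. For $k=3$ this typically happens when some elements lie in exactly two of the bases and others in exactly one. Then Theorem \ref{thm: main} does not apply.
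\end{rem}

The following weakening of Conjecture \ref{conj: White} seems to be the natural next step.

\begin{quest}
Are two compatible sequences of $k$ bases equivalent whenever no set $X$ that is both a flat and a union of circuits satisfies $0<\sigma(X)<k/2$?
\end{quest}

\end{document}
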